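\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Algebraic Limit Cycles Beyond the Harnack Bound\\ and Their Chemical Realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of algebraic limit cycles of planar polynomial systems of degree $n$ is studied, with and without chemical constraints. Let $N(n)=(n-1)(n-2)/2$. For every $n\ge3$, a system of degree $n$ with $N(n)+2$ hyperbolic algebraic limit cycles is constructed. This disproves, in each of these degrees, the conjecture of Llibre, Ram\'irez and Sadovskaia that the maximum is $N(n)+1$. For odd $n$ the counterexamples are realized by mass-action reaction networks, and an explicit cubic chemical system with three algebraic limit cycles is given. For even $n$, chemical systems attaining the Harnack number are obtained, which solves a problem of Plesa, Erban, Gasull and Craciun. Finally, reversible networks of degree $n$ are shown to support $N(n)$ algebraic limit cycles. This is the Harnack number when $n$ is odd, and one less when $n$ is even.
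\end{abstract}

\section{Introduction}
\label{sec:1}

A limit cycle of a planar polynomial system is called algebraic if it lies on a real algebraic curve. Counting such cycles in terms of the degree of the system is a restricted form of Hilbert's 16th problem. The same question can be asked of the rate equations of chemical reaction networks, whose coefficients obey sign conditions, and of the smaller class of equations arising from reversible networks. This paper improves the known lower bounds in all three settings.

Let $H_a(n)$ be the supremum of the number of algebraic limit cycles over planar polynomial systems of degree at most $n$, and put
\begin{align}
N(n)=\frac{(n-1)(n-2)}{2},\qquad
M(n)=\begin{cases}N(n)+1,& n\text{ even},\\ N(n),& n\text{ odd}.\end{cases}
\end{align}
By Harnack's theorem~\cite{Harnack}, $M(n)$ is the largest number of ovals of a regular curve of degree $n$. Christopher~\cite{Christopher} turned the ovals of any such curve into limit cycles of a system of the same degree, so that $H_a(n)\ge M(n)$. Llibre, Ram\'irez and Sadovskaia~\cite{LRS} proved that $M(n)$ cannot be exceeded when the invariant curves are generic, and Zhang~\cite{Zhang} extended this to nodal curves. Some such hypothesis is necessary, since Llibre and Zhao~\cite{LZ} had found a cubic system with two algebraic limit cycles. The conjecture put forward in~\cite{LRS} allows for this example:
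\begin{align}
H_a(n)=N(n)+1\qquad\text{for every }n\ge2.
\label{eq:conjecture}
\end{align}
Recent work bounds the number of irreducible curves that can carry limit cycles~\cite{BV}, and shows that the degree of such a curve is unbounded already for cubic systems~\cite{CFZ,LiuZhuang}. As noted in~\cite{CFZ}, even $H_a(3)$ is unknown. We know of no earlier system with more than $N(n)+1$ algebraic limit cycles.

The chemical version of the problem was introduced by Craciun and Erban~\cite{CE}. Let $H_a^c(n)$ be the corresponding supremum for cycles in the positive quadrant of chemical systems of degree $n$, and let $H_{a,r}^c(n)$ be the supremum over those chemical systems that have a reversible realization. Then $H_{a,r}^c(n)\le H_a^c(n)\le H_a(n)$. The best lower bounds so far are due to Plesa, Erban, Gasull and Craciun~\cite{PEGC}, and are listed in Table~\ref{tab:1}. Their Problem~1 asks whether $H_a^c(n)\ge M(n)$ for all even $n\ge6$. Their Problem~2 asks for the least $k\in\{0,1,2,3\}$ such that $H_{a,r}^c(n)\ge M(n-k)$ for all $n\ge4$.

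\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
$n$ & $H_{a,r}^c(n)$ & $H_a^c(n)$ & $H_a(n)$\\
\hline\hline
$3$ & $\ge1$ & $\ge2$ & $\ge2$\\ \hline
$4$ & $\ge2$ & $\ge4$ & $\ge4$\\ \hline
odd $n\ge5$ & $\ge M(n-3)$ & $\ge M(n)$ & $\ge M(n)$\\ \hline
even $n\ge6$ & $\ge M(n-3)$ & $\ge M(n)-1$ & $\ge M(n)$\\ \hline
\end{tabular}
\caption{\it The lower bounds recorded in~\emph{\cite{PEGC}}.}
\label{tab:1}
\end{table}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
$n$ & $H_{a,r}^c(n)$ & $H_a^c(n)$ & $H_a(n)$\\
\hline\hline
$3$ & $\ge1$ & {\boldmath$\ge3$} & {\boldmath$\ge3$}\\ \hline
$4$ & {\boldmath$\ge3$} & $\ge4$ & {\boldmath$\ge5$}\\ \hline
$5,\,7$ & {\boldmath$\ge M(n)$} & {\boldmath$\ge M(n)+2$} & {\boldmath$\ge M(n)+2$}\\ \hline
odd $n\ge9$ & {\boldmath$\ge M(n)$} & {\boldmath$\ge M(n)+2$} & {\boldmath$\ge M(n)+3$}\\ \hline
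even $n\ge6$ & {\boldmath$\ge M(n)-1$} & {\boldmath$\ge M(n)$} & {\boldmath$\ge M(n)+1$}\\ \hline
\end{tabular}
\caption{\it The lower bounds proved here, with improvements in bold. The three columns follow from \emph{Corollary~\ref{cor:reversible}}, from \emph{Corollary~\ref{cor:chemical}}, and from \emph{Theorems~\ref{thm:plus2}} and~\emph{\ref{thm:plus3}}, respectively.}
\label{tab:2}
\end{table}

Our results are collected in Table~\ref{tab:2}. We prove that
\begin{align}
H_a(n)\ge N(n)+2\qquad\text{for every }n\ge3,
\end{align}
so that~\eqref{eq:conjecture} fails in every degree $n\ge3$. For odd $n$ it fails even among chemical systems, and equation~\eqref{eq:cubic} below is an explicit cubic example. For even $n$ we answer Problem~1 affirmatively. For reversible systems we prove that $H_{a,r}^c(n)\ge N(n)$, which is the general bound that~\cite{PEGC} obtains without reversibility. In Problem~2 this gives $k\le1$. The inequality with $k=0$ follows for every odd $n$, while for even $n$ we fall short of it by one cycle.

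All our systems derive from Christopher's construction, in the general form studied in~\cite{PEGC}. In~\cite{LZ,PEGC} the degree of such a system is lowered by cancelling its leading terms. Our main construction instead makes both components of the vector field divisible by the equation of two parallel lines. After division, a system of degree $n$ has an invariant curve of degree $n+2$, and each line contributes one additional oval. The other $N(n)$ ovals come from Viro's patchworking with Harnack's signs~\cite{IV,Mikhalkin}, and we concentrate them near a single point. The chemical sign conditions can then be checked on a simple model polynomial that is singular at this point. To check them, we let a large power of a linear function dominate on one axis, a device used in~\cite{PEGC}, and we choose the vector field so that it annihilates such a power on the other axis.

The paper is organized as follows. Section~\ref{sec:2} fixes terminology and recalls a criterion for hyperbolicity. Section~\ref{sec:3} contains the counterexamples to~\eqref{eq:conjecture}. Sections~\ref{sec:4} and~\ref{sec:5} treat chemical and reversible systems, and Section~\ref{sec:6} lists the questions that remain.

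\section{Preliminaries}
\label{sec:2}

\textbf{Notation}. The open positive quadrant is $\R^2_>$, and $T_n=\{(i,j)\in\Z^2 : i,j\ge0,\ i+j\le n\}$. Dots denote time derivatives, and variables used as subscripts denote partial derivatives. A \emph{form} is a homogeneous polynomial in two variables, and $p^{[n]}$ is the homogeneous part of degree $n$ of a polynomial $p$. Limits of polynomials of bounded degree are taken coefficient by coefficient. A form, or a polynomial in one variable, is \emph{$d$-positive} if it has degree $d$ and all its $d+1$ coefficients are positive. Among forms of degree $d$, or polynomials of degree at most $d$, this is an open condition.

We consider polynomial \emph{dynamical systems} (DSs) of degree $n$,
\begin{align}
\dot x=f(x,y)=\sum_{(i,j)\in T_n}\alpha_{i,j}x^iy^j,\qquad
\dot y=g(x,y)=\sum_{(i,j)\in T_n}\beta_{i,j}x^iy^j.
\label{eq:DS}
\end{align}
Under mass-action kinetics, a reaction $iX+jY\to i'X+j'Y$ with rate coefficient $\kappa>0$ contributes the term $\kappa x^iy^j\,(i'-i,\,j'-j)$ to $(f,g)$.

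\begin{definition}
$($\textbf{Chemical and reversible systems}$)$
System~\eqref{eq:DS} is a \emph{chemical dynamical system (CDS)} if $f(0,y)$ and $g(x,0)$ have no negative coefficients. It is a \emph{reversible CDS} if it is the mass-action system of a network that contains the reverse of each of its reactions.
\end{definition}

An \emph{oval} of a curve $\{h=0\}$ is a compact connected component on which $\nabla h\ne0$. We detect ovals through sign conditions.

\begin{definition}
$($\textbf{Trap}$)$
A \emph{trap} for a polynomial $h$ is a bounded open set $U\subset\R^2$ such that $h$ has a constant non-zero sign on $\partial U$ and takes the opposite sign at some point of $U$.
\end{definition}

\begin{lemma}
\label{lem:trap}
Let $U$ be a trap for $h$. Then $U$ is a trap for every polynomial sufficiently close to $h$ on $\overline U$. If $\nabla h\ne0$ on $\{h=0\}\cap U$, then $U$ contains an oval of $\{h=0\}$.
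\end{lemma}

\begin{proof}
The first claim follows from compactness of $\partial U$. The set $\{h=0\}\cap U$ is non-empty by the intermediate value theorem, and it is compact because $h\ne0$ on $\partial U$. It is also open in $\{h=0\}$, so any of its components is an oval.
\end{proof}

\subsection{Ovals as hyperbolic limit cycles}

Given polynomials $h,c,f_1,g_1$, consider the DS
\begin{align}
\dot x=f_1h-c\,h_y,\qquad \dot y=g_1h+c\,h_x,
\label{eq:Christopher}
\end{align}
and put
\begin{align}
F=c\,\big((f_1)_x+(g_1)_y\big)-f_1c_x-g_1c_y.
\end{align}
The following criterion is due to Christopher~\cite{Christopher} when $f_1,g_1$ are constant and $c$ is affine. The general case is in~\cite[Section~3]{PEGC}. We recall the short proof.

\begin{lemma}
\label{lem:hyperbolic}
Let $\Gamma$ be an oval of $\{h=0\}$, and assume that $c$ and $F$ have no zeros on the closed region $\Omega$ bounded by $\Gamma$. Then $\Gamma$ is a hyperbolic limit cycle of~\eqref{eq:Christopher}. It remains one if the vector field is divided by a common polynomial factor that has no zeros on $\Gamma$.
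\end{lemma}

\begin{proof}
Along solutions, $\dot h=kh$ with $k=f_1h_x+g_1h_y$. On $\Gamma$ the vector field equals $c\,(-h_y,h_x)\ne0$, so $\Gamma$ is a periodic orbit. If $h$ is used as the coordinate on a transversal, the return map has derivative $\exp\oint_\Gamma k\,\mathrm{d}t$. By Green's theorem,
\[
\oint_\Gamma k\,\mathrm{d}t=\oint_\Gamma\frac{f_1\,\mathrm{d}y-g_1\,\mathrm{d}x}{c}=\pm\iint_\Omega\frac{F}{c^2}\,\mathrm{d}x\,\mathrm{d}y\ne0 .
\]
Division by the common factor only reparametrizes, and possibly reverses, the orbits near $\Gamma$.
\end{proof}

\noindent\textbf{Remark}. When $c$ is affine, it suffices to check that $c\ne0$ on $\Gamma$ itself.

\section{Dynamical systems exceeding the Harnack bound}
\label{sec:3}

We first construct polynomials with many traps. We then use them to obtain invariant curves whose degree is larger than that of the system.

\subsection{Polynomials with many traps}

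Let $\Delta$ be a convex polygon whose vertices have non-negative integer coordinates. Put $S=\Delta\cap\Z^2$ and fix a number $B>|S|$. For $k=(i,j)\in S$ define
\begin{align}
m_k(u,v)=(-1)^{ij}B^{-2(i^2+j^2)}u^iv^j,\qquad G=\sum_{k\in S}m_k.
\label{eq:G}
\end{align}
Let $Q_k$ be the open quadrant in which $(-1)^{j+1}u>0$ and $(-1)^{i+1}v>0$, and let
\begin{align}
D_k=\big\{(u,v)\in Q_k : |m_l|\le B|m_k|\text{ for every }l\in S\big\}.
\end{align}
The next lemma is an explicit version of the patchwork construction of Harnack curves~\cite{IV,Mikhalkin}. Congruences between exponents are taken modulo $2$ in both entries.

\begin{lemma}
\label{lem:patchwork}
The sets $D_k$ are pairwise disjoint, and the following hold for every $k\in S$.
\begin{itemize}
\item[\emph{(i)}] On $Q_k$, a monomial $(-1)^{ab}u^av^b$ has the same sign as $m_k$ if and only if $(a,b)\equiv k$.
\item[\emph{(ii)}] The ratio $G/m_k$ is at most $2$ on $D_k$, is negative on $\partial D_k\cap Q_k$, and is positive at some interior point of $D_k$.
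\item[\emph{(iii)}] If $k$ is an interior point of $\Delta$, then $D_k$ is compact and its interior is a trap for $G$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $k=(i,j)$. On $Q_k$ the monomial in (i) has sign $(-1)^e$, where
\[
e=ab+a(j+1)+b(i+1)=(a+i+1)(b+j+1)-(i+1)(j+1).
\]
The first product on the right is odd exactly when $(a,b)\equiv k$. This proves (i).

Let $l\in S$ satisfy $l\equiv k$ and $l\ne k$. The midpoint $l'=(k+l)/2$ belongs to $S$, and $|k|^2+|l|^2\ge2|l'|^2+2$. Hence $|m_km_l|\le B^{-4}m_{l'}^2$, and therefore
\begin{align}
|m_l|\le B^{-2}|m_k|\quad\text{on }D_k.
\label{eq:congruent}
\end{align}
Exchanging $k$ and $l$ shows that $D_k\cap D_l=\varnothing$. If $l\not\equiv k$, the two sets lie in different quadrants.

By (i) and~\eqref{eq:congruent},
\[
\frac{G}{m_k}\le2-\sum_{l\not\equiv k}\left|\frac{m_l}{m_k}\right|\quad\text{on }D_k.
\]
At a point of $\partial D_k\cap Q_k$ we have $|m_l|=B|m_k|$ for some $l$, and $l\not\equiv k$ by~\eqref{eq:congruent}. There $G/m_k\le2-B<0$. At the point of $Q_k$ with $|u|=B^{4i}$ and $|v|=B^{4j}$, we have $|m_l/m_k|=B^{-2|l-k|^2}\le B^{-2}$ for all $l\ne k$. This point is interior to $D_k$, and $G/m_k>0$ at it. This proves (ii).

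In the coordinates $X=(\log|u|,\log|v|)$, the set $D_k$ is defined by inequalities $(l-k)\cdot X\le\mathrm{const}$, one for each $l\in S$. These define a bounded polygon when $k$ is interior to $\Delta$. Statement (iii) now follows from (ii).
\end{proof}

We next shrink $N(n)$ traps towards the singular point of the curve $u^{n-1}=v^n$.

\begin{lemma}
\label{lem:cluster}
Let $n\ge3$ and $N=N(n)$. For every $\delta>0$ there exist a polynomial $p_\delta(u,v)$ and pairwise disjoint sets $D^\delta_0,D^\delta_1,\ldots,D^\delta_N$ with the following properties.
\begin{itemize}
\item[\emph{(i)}] The polynomial $p_\delta$ has degree at most $n-1$, is divisible by $v$, and tends to $0$ as $\delta\to0$.
\item[\emph{(ii)}] Each of $D^\delta_1,\ldots,D^\delta_N$ is a compact subset of an open quadrant, and $|v|+|u/v|\to0$ uniformly on these sets as $\delta\to0$.
\item[\emph{(iii)}] Fix $\kappa\in\R$ and a form $w$ of degree $n-1$, possibly zero. For every sufficiently small $\delta$, the interiors of $D^\delta_1,\ldots,D^\delta_N$ are traps for $u^{n-1}-v^n+uw+(1-\kappa v)p_\delta$.
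\item[\emph{(iv)}] The set $D^\delta_0$ is relatively closed in $\R^2_>$, and contains all points of $\R^2_>$ close to $(1,0)$. The polynomial $G_\delta=u^{n-1}-v^n+p_\delta$ is negative on $\partial D^\delta_0\cap\R^2_>$. For some constant $C_\delta$,
\[
G_\delta\le2u^{n-1}\quad\text{and}\quad v\le C_\delta u^{n-1}\qquad\text{on }D^\delta_0.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:patchwork} to the triangle with vertices $k_0=(n-1,0)$, $(0,1)$ and $(0,n)$. Its lattice points are $k_0$, $(0,n)$, and the points of $T_{n-1}$ with $j\ge1$. The interior ones are the $N$ points of $T_{n-1}$ with $i,j\ge1$. Write $D_1,\ldots,D_N$ for their sets $D_k$, and put $D_0=D_{k_0}$.

Reflect the coordinates so that $Q_{k_0}=\R^2_>$. Since $(0,n)\not\equiv k_0$, the coefficients of $u^{n-1}$ and $v^n$ then have opposite signs. After multiplying $G$ by $\pm1$ and rescaling $u$ and $v$ by positive factors, we have $G=u^{n-1}-v^n+p$, where $p$ has degree at most $n-1$ and is divisible by $v$.

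Let $D^\delta_i$ be the image of $D_i$ under $(U,V)\mapsto(\delta^nU,\delta^{n-1}V)$, and put
\[
p_\delta(u,v)=\delta^{n(n-1)}p(\delta^{-n}u,\delta^{-(n-1)}v).
\]
Each monomial $u^iv^j$ of $p$ satisfies $ni+(n-1)j<n(n-1)$, which gives (i). Property (ii) is immediate.

For (iii), substitute $(u,v)=(\delta^nU,\delta^{n-1}V)$ into the given polynomial and divide by $\delta^{n(n-1)}$. A monomial $u^iv^{n-i}$ of $uw$ acquires the factor $\delta^i$, with $i\ge1$. The result therefore tends to $G(U,V)$, and Lemmas~\ref{lem:patchwork}(iii) and~\ref{lem:trap} apply.

For (iv), note that $G_\delta$ is the rescaled $G$, so the statements about $G_\delta$ are Lemma~\ref{lem:patchwork}(ii). The bound on $v$ is the inequality $|m_{(0,1)}|\le B|m_{k_0}|$. Finally, every term other than $m_{k_0}$ is divisible by $v$, so the inequalities defining $D^\delta_0$ hold near $(1,0)$.
\end{proof}

\subsection{Invariant curves of degree $n+2$}

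In this subsection the coordinates are $(s,z)$, and $R=s(1-s)$.

\begin{lemma}
$($\textbf{Division lemma}$)$
\label{lem:division}
Let $n\ge3$ and $\eps>0$, and let $q$ be a polynomial of degree at most $n$ such that
\begin{align}
q(0,z)=z^{n-1},\qquad q(1,z)=-z^{n-1}.
\label{eq:q_conditions}
\end{align}
Then $r=\big((1-2s)q-z^{n-1}\big)/R$ is a polynomial, and
\begin{align}
\dot s=nq-zq_z,\qquad \dot z=\frac{q}{\eps}+z(q_s+r)
\label{eq:main}
\end{align}
is a \emph{DS} of degree $n$. Put $h=Rq-\eps z^n$. Every oval of $\{h=0\}$ that avoids the line $z=0$ is a hyperbolic limit cycle of~\eqref{eq:main}.
\end{lemma}

\begin{proof}
By~\eqref{eq:q_conditions}, the numerator of $r$ vanishes on $s=0$ and on $s=1$. Hence $r$ is a polynomial of degree at most $n-1$, and~\eqref{eq:main} has degree at most $n$. Similarly, $q-(1-2s)z^{n-1}$ is divisible by $R$, so that
\begin{align}
q^{[n]}=-2sz^{n-1}+(\text{a multiple of }s^2).
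\label{eq:q_top}
\end{align}
Thus $\dot s$ contains the term $-2sz^{n-1}$, and the degree is exactly $n$.

From $h_z=Rq_z-n\eps z^{n-1}$ and $h_s=Rq_s+(1-2s)q$ we obtain
\[
R\,\dot s=nh-zh_z,\qquad R\,\dot z=\frac h\eps+zh_s .
\]
The right-hand sides have the form~\eqref{eq:Christopher} with $f_1=n$, $g_1=1/\eps$ and $c=z$, so $F=-1/\eps$. On the curve we have $Rq=\eps z^n$, so $R\ne0$ at each of its points with $z\ne0$. Lemma~\ref{lem:hyperbolic} completes the proof.
\end{proof}

With $p_\delta$ from Lemma~\ref{lem:cluster}, and with $p_0=0$, define
\begin{align}
q_\delta(s,z)=(1-s)\big((z-s)^{n-1}+p_\delta(z-s,s)\big)-sz^{n-1}.
\label{eq:q_delta}
\end{align}
By Lemma~\ref{lem:cluster}(i), $q_\delta$ has degree $n$ and satisfies~\eqref{eq:q_conditions}.

\begin{lemma}
\label{lem:ovals}
Let $n\ge3$, and let $\delta>0$ be sufficiently small. Then, for almost every sufficiently small $\eps>0$, the curve $\{Rq_\delta-\eps z^n=0\}$ has at least $N(n)+2$ ovals in the set
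\begin{align}
\big\{(s,z) : s<1,\ z\ne0,\ \eps z\ge-\tfrac12\big\}.
\label{eq:location}
\end{align}
\end{lemma}

\begin{proof}
Write $q=q_\delta$, $h=Rq-\eps z^n$, $u=z-s$ and $v=s$. For $z\ne0$ put $\Phi=Rq/z^n$, so that $h=z^n(\Phi-\eps)$. We construct $N(n)+2$ disjoint traps for $h$ in the set~\eqref{eq:location}.

\emph{Traps near the origin}. We have $q=u^{n-1}-v^n+uw+(1-v)p_\delta$, where
\[
uw=-vu^{n-1}-v\big((u+v)^{n-1}-v^{n-1}\big).
\]
By Lemma~\ref{lem:cluster}, for small $\delta$ the interiors of $D^\delta_1,\ldots,D^\delta_{N(n)}$ are traps for $q$. On each of these sets $s$ has constant sign, $0<|s|<1/2$ and $0<|z|<1$. Their interiors are therefore traps for $Rq$, and hence for $h$ when $\eps$ is small.

\emph{A trap next to the line $s=0$}. Let $\Omega_1=\{(s,z) : 0<s<1,\ (u,v)\in D^\delta_0\}$. On $\Omega_1$ we have $z>s$, so
\[
q=(1-s)G_\delta+(1-s)s^n-sz^{n-1}\le(1-s)G_\delta .
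\]
By Lemma~\ref{lem:cluster}(iv), $q<0$ at those points of $\Omega_1$ where $(u,v)\in\partial D^\delta_0$. Moreover, $q\le2z^{n-1}$ and $s\le C_\delta u^{n-1}\le C_\delta z^{n-1}$ throughout $\Omega_1$. Every point of $K_1=\Omega_1\cap\{\Phi\ge\eps/2\}$ therefore satisfies
\[
\eps z\le4s(1-s)\le4C_\delta z^{n-1}.
\]
Since $n\ge3$, this confines $z$ to a compact subset of $(0,\infty)$. It then confines $s$ to a compact subset of $(0,1)$, which in turn bounds $u$ away from zero. Consequently $K_1$ is a compact subset of the interior of $\Omega_1$. The set $U_1=\Omega_1\cap\{\Phi>\eps/2\}$ is thus open and bounded, and $\Phi=\eps/2$ on its boundary.

For small $s>0$, the point $(s,1)$ lies in $\Omega_1$ and has $\Phi>0$, because $q(0,1)=1$. Hence $U_1$ is a trap for $h$ when $\eps$ is small.

\emph{A trap next to the line $s=1$}. Let $\Omega_2=\{(s,z) : 1/2<s<1,\ z<0\}$. Viewed as a polynomial in $|z|$, the expression $(|z|+s)^{n-1}$ has all coefficients at least $2^{1-n}$. The polynomial $p_\delta(z-s,s)$ has degree at most $n-2$ in $z$ and tends to zero with $\delta$. For small $\delta$ it follows that
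\[
(-1)^{n-1}\big((z-s)^{n-1}+p_\delta(z-s,s)\big)\ge|z|^{n-1}+2^{-n}\quad\text{on }\Omega_2,
\]
and therefore
\[
\Phi\le\frac{s(1-s)}{|z|^n}\Big((2s-1)|z|^{n-1}-2^{-n}(1-s)\Big)\quad\text{on }\Omega_2 .
\]
Every point of $K_2=\Omega_2\cap\{\Phi\ge\eps/2\}$ thus satisfies
\[
1-s\le2^n|z|^{n-1},\qquad \eps|z|\le2s(1-s)(2s-1)\le\tfrac12 .
\]
In particular $\eps|z|\le2^{n+1}|z|^{n-1}$. So $|z|$ is bounded above and away from zero, and $s$ stays away from $1/2$ and $1$. Hence $K_2$ is compact. Since $\Phi(s,-1)>0$ for $s$ slightly below $1$, the set $U_2=\Omega_2\cap\{\Phi>\eps/2\}$ is a trap for $h$ when $\eps$ is small.

The $N(n)+2$ traps are pairwise disjoint, because the sets $D^\delta_i$ are, and because only $U_2$ meets $\Omega_2$. By Sard's theorem, almost every $\eps$ is a regular value of $\Phi$. For such $\eps$ we have $\nabla h=z^n\nabla\Phi\ne0$ at all zeros of $h$ with $z\ne0$, and Lemma~\ref{lem:trap} gives an oval in each trap.
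\end{proof}

Lemmas~\ref{lem:division} and~\ref{lem:ovals} together prove the following result.

\begin{theorem}
\label{thm:plus2}
For every $n\ge3$, there exists a \emph{DS} of degree $n$ with at least $N(n)+2$ hyperbolic algebraic limit cycles. In particular, \eqref{eq:conjecture} is false for every $n\ge3$.
\end{theorem}

\noindent\textbf{Remark}. At $(0,0)$ the polynomial $h$ has no constant or linear terms, and its quadratic part is a multiple of $s^2$. The invariant curve is therefore not nodal, so Theorem~\ref{thm:plus2} is consistent with the upper bounds in~\cite{LRS,Zhang}.

\subsection{One more limit cycle in odd degree}

The conjecture cannot be repaired by replacing $N(n)+1$ with $N(n)+2$. To show this, we cancel leading terms, as in~\cite{LZ,PEGC}, for a curve of degree $n+1$.

\begin{theorem}
\label{thm:plus3}
For every odd $n\ge9$, there exists a \emph{DS} of degree $n$ with at least $N(n)+3$ hyperbolic algebraic limit cycles.
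\end{theorem}

\begin{proof}
Put $a=4$ and $b=n-3$. These numbers are even, distinct and at least $4$, and $a+b=n+1$. Let $\Delta$ be the convex hull of $T_{n-1}$ and the points $k_1=(a-1,b)$, $k_2=(a,b-1)$. Then $S=T_{n-1}\cup\{k_1,k_2\}$, and $N(n)$ of these points are interior to $\Delta$. With $G$ from~\eqref{eq:G}, consider
\[
h=G+\eps u^av^b .
\]
For small $\eps>0$, the $N(n)$ traps of Lemma~\ref{lem:patchwork}(iii) are traps for $h$.

Let $\Delta'$ be the quadrilateral with vertices $(0,0)$, $(n-1,0)$, $(a,b)$ and $(0,n-1)$. Apart from $i,j\ge0$, it is defined by
\begin{align}
a(i+j-n+1)\le2i,\qquad b(i+j-n+1)\le2j .
\label{eq:edges}
\end{align}
Since $a,b>2$, both inequalities are strict at all points of $S$ except $(n-1,0)$ and $(0,n-1)$. In particular, $k_1$ and $k_2$ are interior to $\Delta'$. As in Lemma~\ref{lem:patchwork}(iii), the sets
\[
D'_k=D_k\cap\{\eps u^av^b\le B|m_k|\},\qquad k=k_1,k_2,
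\]
are therefore compact. By Lemma~\ref{lem:patchwork}(i), $u^av^b/m_k<0$ on $Q_k$. Lemma~\ref{lem:patchwork}(ii) then shows that $h/m_k<0$ on $\partial D'_k$, and that $h/m_k>0$ at an interior point if $\eps$ is small. Fix such an $\eps$. We now have $N(n)+2$ disjoint traps, each inside an open quadrant.

Let $E$ be the sum of the terms of $h$ with exponents $(n-1,0)$, $(a,b)$ and $(0,n-1)$. These terms are non-negative, and $E\to\infty$ as $|(u,v)|\to\infty$. By the strictness in~\eqref{eq:edges}, each remaining exponent is a convex combination of the vertices of $\Delta'$ with positive weight on the origin. Each remaining term is therefore $O(E^\theta)$ for some $\theta<1$, and so $h\to+\infty$ at infinity.

The polynomial $h(u,0)$ is positive at $u=0$ and negative at $u=-B^4$, where its linear term dominates. Add a small constant to $h$ so that $0$ becomes a regular value. Then every component of $\{h=0\}$ is an oval, and one of them meets the axis $v=0$. Together with the ovals in the traps, this gives $N(n)+3$ ovals.

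The only monomials of degree $n$ in $h$ are $u^{a-1}v^b$ and $u^av^{b-1}$. A suitable translation $x=u+u_0$, $y=v+v_0$ therefore gives $h=\eps x^ay^b+p(x,y)$ with $\deg p\le n-1$. Take $f_1=\mu bx$, $g_1=-\mu ay$ and $c=1+\mu xy$ in~\eqref{eq:Christopher}. The resulting system,
\begin{align}
\dot x=-h_y+\mu x(bp-yp_y),\qquad \dot y=h_x+\mu y(xp_x-ap),
\end{align}
has degree $n$, and $F=\mu(b-a)$. For small $\mu>0$, the function $c$ is positive on a disc containing all the ovals, and Lemma~\ref{lem:hyperbolic} applies.
\end{proof}

\section{Algebraic limit cycles in chemical dynamical systems}
\label{sec:4}

We now look for affine coordinates in which the ovals lie in $\R^2_>$ and the chemical sign conditions hold. The construction depends on the parity of $n$.

\subsection{Systems of odd degree}

\begin{theorem}
\label{thm:odd}
For every odd $n\ge3$, there exists a \emph{CDS} of degree $n$ with at least $N(n)+2$ hyperbolic algebraic limit cycles in $\R^2_>$.
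\end{theorem}

\begin{proof}
Consider~\eqref{eq:main} with $q=q_\delta$, in the coordinates
\begin{align}
x=2-s+\eps\mu(z-z_0),\qquad y=2-s .
\label{eq:wide}
\end{align}
We choose $z_0\in(0,2)$, $\mu\in(0,1)$, $\delta$ and $\eps$, in this order. For $\nu\in\R$ put
\[
L_\nu(z)=\big(zq_z-(n-\nu)q\big)(2,z).
\]
This polynomial has degree at most $n-1$. Since $n$ is odd, for $\delta=0$ it equals
\[
L_\nu(z)=(1-\nu)\big((2-z)^{n-1}+2z^{n-1}\big)+2(n-1)(2-z)^{n-2}.
\]
In particular, for $\delta=0$,
\[
L_0(2+\zeta)=\zeta^{n-1}+2(2+\zeta)^{n-1}-2(n-1)\zeta^{n-2},
\]
which is $(n-1)$-positive in $\zeta$. Fix $z_0<2$ so close to $2$ that $L_0(z_0+\zeta)$ is still $(n-1)$-positive.

The polynomial $L_1(z_0-\zeta)=2(n-1)(2-z_0+\zeta)^{n-2}$ is $(n-2)$-positive, and the coefficient of $\zeta^{n-1}$ in $L_\mu(z_0-\zeta)$ is $3(1-\mu)$. We can therefore fix $\mu<1$ so close to $1$ that $L_\mu(z_0-\zeta)$ is $(n-1)$-positive. Now fix $\delta>0$ so small that Lemma~\ref{lem:ovals} applies and both $L_0(z_0+\zeta)$ and $L_\mu(z_0-\zeta)$ remain $(n-1)$-positive. Put $\sigma=\eps\mu$.

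The axis $y=0$ consists of the points $(s,z)=(2,z_0+\zeta)$, with $x=\sigma\zeta$. There $\dot y=L_0(z_0+\zeta)$, which has no negative coefficients as a polynomial in $x$.

The axis $x=0$ consists of the points $(s,z)=(2-\sigma\zeta,z_0-\zeta)$, with $y=\sigma\zeta$. By~\eqref{eq:main},
\begin{align}
\dot x=zq_z-(n-\mu)q+\sigma z(q_s+r).
\label{eq:xdot}
\end{align}
On this axis, $\dot x$ is a polynomial in $\zeta$ of degree at most $n$, and it tends to $L_\mu(z_0-\zeta)$ as $\eps\to0$. Its coefficients of order below $n$ are thus positive for small $\eps$.

The coefficient of $\zeta^n$ is the value at $(s,z)=(-\sigma,-1)$ of the part of degree $n$ of~\eqref{eq:xdot}. At this point $\sigma z=s$. Using $r^{[n-1]}=2q^{[n]}/s$, Euler's identity and~\eqref{eq:q_top}, we find that this coefficient equals
\[
(\mu+2)\,q^{[n]}(-\sigma,-1)=(\mu+2)\big(2\sigma+O(\sigma^2)\big),
\]
which is also positive for small $\eps$. Hence the system is a CDS in the coordinates~\eqref{eq:wide}.

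Choose such an $\eps<1/4$ for which the conclusion of Lemma~\ref{lem:ovals} holds. On the set~\eqref{eq:location} we have $y>1$ and $x>1-\frac12-2\eps>0$. The $N(n)+2$ limit cycles given by Lemmas~\ref{lem:division} and~\ref{lem:ovals} therefore lie in $\R^2_>$.
\end{proof}

\subsection{Systems of even degree}

\begin{theorem}
\label{thm:even}
For every even $n\ge4$, there exists a \emph{CDS} of degree $n$ with at least $M(n)$ hyperbolic algebraic limit cycles in $\R^2_>$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cluster}, for small $\delta$ the polynomial $G_\delta$ has $N(n)$ disjoint traps inside the open quadrants. They persist for $\widehat G=\eps u^n-G_\delta$ when $\eps>0$ is small. The leading form $\eps u^n+v^n$ of $\widehat G$ is positive definite, and $\widehat G(u,0)=\eps u^n-u^{n-1}$ changes sign. After a small constant is added to make $0$ a regular value, the curve $\{\widehat G=0\}$ is compact and regular. It has an oval in each trap, and a further oval that meets the axis $v=0$. It therefore has at least $M(n)$ ovals.

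Given $K>0$, rescale $u$ so that the leading form becomes $Ku^n+v^n$, and put $h=\rho^n\widehat G(u/\rho,v/\rho)$. As $\rho\to0$ the ovals shrink to the origin, and
\[
h=Ku^n+v^n+p,\qquad\text{where }\deg p\le n-1\text{ and }p\to0 .
\]
Introduce $x$ and $y$ by $u=1-2x+y$ and $v=1+x-2y$, so that the ovals shrink to $(x,y)=(1,1)$. Take $f_1=g_1=2n$ and $c=1-2x$ in~\eqref{eq:Christopher}, which gives $F=4n$. For $p=0$ we compute
\begin{align*}
f(0,y)&=nK(1+y)^{n-1}(1+2y)+4n(1-2y)^{n-1}(1-y),\\
g(x,0)&=3n(1+x)^{n-1}.
\end{align*}
Fix $K$ so large that the first polynomial is $n$-positive. The second is $(n-1)$-positive. Since $p$ affects only the coefficients of order at most $n-1$, the system is a CDS of degree $n$ for small $\rho$. For small $\rho$ the ovals also lie in $\R^2_>$ and avoid the line $c=0$. Lemma~\ref{lem:hyperbolic} completes the proof.
\end{proof}

Theorems~\ref{thm:odd} and~\ref{thm:even} give the following corollary, which contains the answer to~\cite[Problem~1]{PEGC}.

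\begin{corollary}
\label{cor:chemical}
$H_a^c(n)\ge M(n)+2$ for every odd $n\ge3$, and $H_a^c(n)\ge M(n)$ for every even $n\ge4$.
\end{corollary}

\subsection{Cubic system with three algebraic limit cycles}

In degree three, Lemma~\ref{lem:division} yields an example with no small parameters left to choose.

\begin{theorem}
\label{thm:cubic}
The cubic \emph{CDS}
\begin{align}
\dot x&=42-1293x+1200y+34947x^2-64800xy+30000y^2\nonumber\\
&\qquad-22460x^3+42400x^2y-20000xy^2,\nonumber\\
\dot y&=\frac{3019}{25}+\frac{5683}{5}x-1246y+101251x^2-194648xy+93600y^2\nonumber\\
&\qquad-64900x^2y+124800xy^2-60000y^3
\label{eq:cubic}
\end{align}
has three hyperbolic algebraic limit cycles in $\R^2_>$. They are ovals of a quintic curve.
\end{theorem}

\begin{proof}
In Lemma~\ref{lem:division} take $n=3$, $\eps=1/200$ and
\[
q=(1-2s)z^2-s(1-s)(12z+3-20s).
\]
Then $h=Rq-z^3/200$, and~\eqref{eq:main} becomes
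\begin{align*}
\dot s&=-9s+69s^2-24sz+z^2-60s^3+24s^2z-2sz^2,\\
\dot z&=-600s-6z+4600s^2-2328sz+176z^2-4000s^3+2300s^2z-352sz^2-6z^3 .
\end{align*}
The substitution $s=2-x$, $z=6+100(x-y)$ turns this system into~\eqref{eq:cubic}.

Away from the lines $s=0$ and $s=1$, use the coordinates $\xi=1-2s$ and $\zeta=z/(2R)$. Then $h=4R^3E$, where
\[
E(\xi,\zeta)=-\frac{\zeta^3}{100}+\xi\zeta^2-6\zeta+\rho(\xi),\qquad \rho(\xi)=\frac{10\xi-7}{\xi^2-1}.
\]
We examine $E$ on three open rectangles in the $(\xi,\zeta)$-plane.
\begin{itemize}
\item On $(0,1)\times(3,100)$ we have $\rho\le7$, and $\rho\to-\infty$ as $\xi\to1$. It follows that $E<0$ near the boundary, whereas $E(7/10,20)=80$.
\item On $(-1,0)\times(-100,0)$ we have $\rho\ge7$, and $\rho\to+\infty$ as $\xi\to-1$. It follows that $E>0$ near the boundary, whereas $E(-7/10,-20)=-80+1400/51<0$.
\item On $(3/2,9)\times(0,6)$ we have $\rho>0$ and $E\ge(\xi-0.06)\zeta^2-6\zeta+\rho$. Since $\rho(3/2)=6.4>9/1.44$ and $\rho(9)=83/80>9/8.94$, we get $E>0$ on the boundary, whereas $E(3,1)=-27/200$.
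\end{itemize}
The zero set of $E$ in each rectangle is thus compact, and its projection to the $\xi$-axis contains an interval. At the points where $\xi$ is smallest and largest on this set, $E_\zeta=0$. The discriminant of $E$ with respect to $\zeta$,
\[
\mathcal D(\xi)=36\xi^2-\frac{216}{25}-4\xi^3\rho+\frac{27}{25}\,\xi\rho-\frac{27}{10^4}\,\rho^2,
\]
therefore has six distinct roots. Since $(\xi^2-1)^2\mathcal D$ is a polynomial of degree six, all roots of $\mathcal D$ are simple. A singular point of $\{E=0\}$ would produce a multiple root, so there is none. Hence each rectangle contains an oval.

On these ovals $s<1$, $z\ne0$ and $z\le50$. They lie in $\{x>0,\ y>0\}$, and they are hyperbolic limit cycles by Lemma~\ref{lem:division}.
\end{proof}

\section{Algebraic limit cycles in reversible chemical dynamical systems}
\label{sec:5}

The reversible networks in~\cite{PEGC} join horizontal and vertical neighbours in $T_n$. As suggested in the discussion there, we also admit diagonal edges.

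\begin{definition}
$($\textbf{Inward system}$)$
\label{def:inward}
System~\eqref{eq:DS} is \emph{inward} if, for some $W>0$, the three polynomials
\[
f(0,y),\qquad g(x,0),\qquad -f^{[n]}-Wg^{[n]}
\]
are $n$-positive.
\end{definition}

For $W=1$ these are the strict versions of the inequalities that characterize $n$-molecular systems in~\cite{CE}. Being inward is an open condition among systems of degree at most $n$.

\begin{lemma}
\label{lem:inward}
An inward \emph{DS} is a reversible \emph{CDS} in the variables $(x,Wy)$.
\end{lemma}

\begin{proof}
The rescaled system is inward with $W=1$, so we may assume that $W=1$. Join two points of $T_n$, by a reaction in each direction, whenever they differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$. This network is reversible, and each reaction contributes only to the monomial of its source. It therefore suffices to write each vector $(\alpha_{i,j},\beta_{i,j})$ as a combination, with strictly positive weights, of all the directions leaving $(i,j)$.

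Such combinations fill the interior of the cone generated by these directions. This interior is the set of vectors $(\alpha,\beta)$ such that
\[
\alpha>0\ \text{ if }i=0,\qquad \beta>0\ \text{ if }j=0,\qquad \alpha+\beta<0\ \text{ if }i+j=n .
\]
These are the inequalities of Definition~\ref{def:inward}.
\end{proof}

\subsection{Choice of the leading form}

\begin{lemma}
\label{lem:form}For every $n\ge3$, there exist a form $P=\sum_{i=0}^n\pi_ix^iy^{n-i}$ and numbers $\lambda>n-1$ and $W>0$ with the following properties.
\begin{itemize}
\item[\emph{(i)}] $(-1)^{n-i}\pi_i>0$ for $0\le i\le n-2$, and $\pi_n<0$.
\item[\emph{(ii)}] $(\lambda-n)\pi_0>0$.
\item[\emph{(iii)}] The form $\Psi=(x-y)(WP_x-P_y)-\big(\lambda+W(n-1)\big)P$ is $n$-positive.
\end{itemize}
\end{lemma}

\begin{proof}
For even $n$ take $\lambda=n+1$, $W=1$ and
\[
P=(x-y)^n-x^n-\tfrac12(x+y)^n .
\]
Then $\pi_i=\binom ni\big((-1)^{n-i}-\frac12\big)$ for $i<n$, and $\pi_n=-\frac12$. This gives (i) and (ii). By Euler's identity,
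\[
\Psi=-(x+y)(P_x+P_y)=n(x+y)\big(x^{n-1}+(x+y)^{n-1}\big),
\]
which gives (iii).

For odd $n$ take $W=n$ and
\[
P=-(x-y)^{n-1}(x+ny)-\gamma(x+ny)^n .
\]
When $\gamma=0$ we have $\pi_n=-1$, and $(-1)^{n-i}\pi_i=n\binom{n-1}{i}-\binom{n-1}{i-1}>0$ for $i<n$. Hence (i) holds for some small $\gamma>0$, which we fix. The operator $n\partial_x-\partial_y$ annihilates $x+ny$ and sends $x-y$ to $n+1$. For $\lambda=n-1$ this gives
\[
\Psi=(n^2-1)\gamma(x+ny)^n .
\]
Thus (iii) holds for $\lambda$ slightly larger than $n-1$. For such $\lambda$ property (ii) holds too, because $\lambda<n$ and $\pi_0<0$.
\end{proof}

\subsection{Reversible systems with $N(n)$ algebraic limit cycles}

\begin{theorem}
\label{thm:reversible}
For every $n\ge3$, there exists a reversible \emph{CDS} of degree $n$ with at least $N(n)$ hyperbolic algebraic limit cycles in $\R^2_>$.
\end{theorem}

\begin{proof}
Let $P$, $\lambda$ and $W$ be as in Lemma~\ref{lem:form}. For $0<\eta<1$ and $K>0$, put
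\[
u=\eta(1+y)-x,\qquad v=y-1,\qquad h_0=Ku^{n-1}+P(x-2\eta,y-1).
\]
Consider~\eqref{eq:Christopher} with $h=h_0$ and
\begin{align}
f_1=\lambda,\qquad g_1=n-1+\frac{(-1)^{n-1}}{K},\qquad c=\eta-x+y .
\label{eq:reversible_data}
\end{align}
We first choose $\eta$ and $K$ so that this system is inward.

On the axis $y=0$ we have $c=u=\eta-x$. The term $Ku^{n-1}$ therefore contributes
\[
K(g_1-n+1)u^{n-1}=(x-\eta)^{n-1}
\]
to $g(x,0)$. Consequently, as $(\eta,1/K)\to(0,0)$,
\[
g(x,0)\longrightarrow x^{n-1}+\sum_{i=0}^n(n-1-i)(-1)^{n-i}\pi_ix^i .
\]
This limit is $n$-positive by Lemma~\ref{lem:form}(i). The parts of degree $n$ are
\[
f^{[n]}=\lambda P+(x-y)P_y,\qquad g^{[n]}=g_1P-(x-y)P_x ,
\]
so $-f^{[n]}-Wg^{[n]}\to\Psi$ as $K\to\infty$. We can therefore fix $\eta>0$ so small that $g(x,0)$ and $-f^{[n]}-Wg^{[n]}$ are $n$-positive for all large $K$. As $\pi_0\ne0$, we may also require that $P(\eta,1)\ne0$.

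On the axis $x=0$,
\[
f(0,y)=K\eta^{n-1}(1+y)^{n-2}\big(\lambda-(n-1)\eta+(\lambda-n+1)y\big)+\varphi(y).
\]
Here $\varphi$ does not depend on $K$, and its leading term is $(\lambda-n)\pi_0y^n$. The first summand is $(n-1)$-positive because $\lambda>n-1$, and the leading coefficient of $\varphi$ is positive by Lemma~\ref{lem:form}(ii). Hence $f(0,y)$ is $n$-positive for large $K$. Fix $K$ so large that the system is inward and $F=\lambda-g_1\ne0$.

It remains to create the ovals. The origin of the coordinates $(u,v)$ is the point $(x,y)=(2\eta,1)$, which lies in $\R^2_>$ and has $c=1-\eta\ne0$. Since $x-2\eta=\eta v-u$,
\[
h_0=Ku^{n-1}+P(\eta,1)v^n+u\,\widetilde w(u,v),
\]
where $\widetilde w$ is a form of degree $n-1$. One of $n-1$ and $n$ is odd. Rescaling the corresponding variable by a suitable non-zero real factor thus turns $h_0$ into a constant multiple of $u^{n-1}-v^n+uw$, for some form $w$.

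Lemma~\ref{lem:cluster}, with $\kappa=0$, now provides arbitrarily small polynomials $p$ of degree at most $n-1$ such that $h=h_0+p$ has $N(n)$ disjoint traps arbitrarily close to $(2\eta,1)$. By Sard's theorem we may adjust the constant term of $p$ so that $0$ is a regular value of $h$. The curve $\{h=0\}$ then has $N(n)$ ovals in $\R^2_>\cap\{c\ne0\}$.

For small $p$, system~\eqref{eq:Christopher} with this $h$ and the data~\eqref{eq:reversible_data} is still inward. Its ovals are hyperbolic limit cycles by Lemma~\ref{lem:hyperbolic}, and it is a reversible CDS in the variables $(x,Wy)$ by Lemma~\ref{lem:inward}.
\end{proof}

\begin{corollary}
\label{cor:reversible}
For every $n\ge3$, $H_{a,r}^c(n)\ge N(n)\ge M(n-1)$. In particular, $H_{a,r}^c(n)\ge M(n)$ for every odd $n\ge3$.
\end{corollary}

\section{Discussion}
\label{sec:6}

We have shown that conjecture~\eqref{eq:conjecture} fails in every degree $n\ge3$, and that chemical systems already refute it in odd degrees. We have also shown that the Harnack number is attained by chemical systems of every degree $n\ge3$, and by reversible systems of every odd degree. We prove no upper bounds, and three gaps remain.

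The first concerns reversible systems of even degree. By Corollary~\ref{cor:reversible}, the answer to~\cite[Problem~2]{PEGC} is $k=0$ or $k=1$, and a single cycle separates our bound from $k=0$. Theorem~\ref{thm:even} obtains that cycle from a compact curve, but the construction there does not control the signs of the terms of degree $n$.

\textbf{Problem 1}. \emph{Is $H_{a,r}^c(n)\ge M(n)$ for every even $n\ge4$?}

The second gap is also one of parity. Theorem~\ref{thm:plus2} holds for all $n\ge3$, whereas the choice of coordinates in Theorem~\ref{thm:odd} uses that $n$ is odd.

\textbf{Problem 2}. \emph{Is $H_a^c(n)>M(n)$ for every even $n\ge4$?}

Finally, our systems exceed the conjectured maximum by a bounded amount only. The true size of $H_a(n)$ therefore remains open, and it is not known whether $H_a(3)=3$.

\textbf{Problem 3}. \emph{Is $H_a(n)-N(n)$ unbounded?}

Our proofs do not use the chemical or buffered Harnack M-curves of~\cite{PEGC}, and Problems~$1^*$ and~$2^*$ there, which ask whether such curves exist, are not settled by this work.

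\begin{thebibliography}{99}

\bibitem{BV} L.~Barreira and C.~Valls, Cofactor rank and algebraic limit cycles of planar polynomial vector fields, arXiv:2612.19172.

\bibitem{CFZ} H.~Chen, L.~Fang and X.~Zhang, Algebraic limit cycles of polynomial systems with homogeneous nonlinearities and a star node, arXiv:2612.47672.

\bibitem{Christopher} C.~Christopher, Polynomial vector fields with prescribed algebraic limit cycles, \emph{Geom. Dedicata} 88 (2001), 255--258.

\bibitem{CE} G.~Craciun and R.~Erban, Planar chemical reaction systems with algebraic and non-algebraic limit cycles, arXiv:2406.05057.

\bibitem{Harnack} A.~Harnack, \"Uber die Vieltheiligkeit der ebenen algebraischen Curven, \emph{Math. Ann.} 10 (1876), 189--198.

\bibitem{IV} I.~Itenberg and O.~Viro, Patchworking algebraic curves disproves the Ragsdale conjecture, \emph{Math. Intelligencer} 18 (1996), no.~4, 19--28.

\bibitem{LiuZhuang} C.~Liu and Z.~Zhuang, Algebraic limit cycles of every even degree in cubic polynomial systems, arXiv:2612.40505.

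\bibitem{LRS} J.~Llibre, R.~Ram\'irez and N.~Sadovskaia, On the 16th Hilbert problem for algebraic limit cycles, \emph{J. Differential Equations} 248 (2010), 1401--1409.

\bibitem{LZ} J.~Llibre and Y.~Zhao, Algebraic limit cycles in polynomial systems of differential equations, \emph{J. Phys. A: Math. Theor.} 40 (2007), 14207--14222.

\bibitem{Mikhalkin} G.~Mikhalkin, Real algebraic curves, the moment map and amoebas, \emph{Ann. of Math.} 151 (2000), 309--326.

\bibitem{PEGC} T.~Plesa, R.~Erban, A.~Gasull and G.~Craciun, From algebraic curves to chemical limit cycles, arXiv:2611.40065.

\bibitem{Zhang} X.~Zhang, The 16th Hilbert problem on algebraic limit cycles, \emph{J. Differential Equations} 251 (2011), 1778--1789; arXiv:1407.7946.

\end{thebibliography}

\end{document}
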